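# TOPOLOGICAL ISOTOPY OF LINKS AND THE REALIZATION PROBLEM IN $S^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every map of a closed 1-manifold into $S^3$ is a uniform limit of embeddings. The Isotopic Realization Problem in $S^3$ asks whether it is always the limit of an isotopy. We show that it is not. In the first part we attach a module to a possibly wild link of two components, by completing the coefficients separately near each component, and prove that it is invariant under topological isotopy (theorem 1). In the second part we use this module to show that the infinite connected sum of Whitehead string links, proposed as a counterexample by Melikhov and Repovš, is indeed one (theorem 2). We also obtain counterexamples defined on a single circle (theorem 3). They are locally flat immersions with exactly one double point, and they are dense among all maps.

## Contents

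1. Introduction
2. An invariant of topological isotopy
3. Relations with the realization problem
4. A philosophical comment

# 1. Introduction

**1.1. History.** In this paper a *link* is a topological embedding of a closed 1-manifold, possibly wild, and an *isotopy* is a homotopy through embeddings. We call a map $f$ *realizable* if there is a homotopy $h_t$, $0\le t\le 1$, such that $h_1=f$ and $h_t$ is injective for $t<1$.

Shchepin and Akhmet'ev asked whether a map that can be approximated by embeddings can be reached in this way. (Their version asks for an ambient pseudo-isotopy, which is a stronger requirement.) For maps of compact $n$-polyhedra into PL $m$-manifolds, Melikhov [Me1] proved that the answer is yes if $m>2n$ and $(n,m)\neq(1,3)$, and that it can be no if $(n,m)=(3,6)$. The excluded case is the following.

**Isotopic Realization Problem in $S^3$** [MR, Problem 1.1]. *Is every map of a compact 1-manifold into $S^3$ realizable?*

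The argument given for a counterexample in [Me1, Example 1.3] turned out to be incorrect, and the problem is recorded as open in [Me3, §1.2]. One candidate proposed in [MR] is an infinite connected sum of Whitehead string links, shrinking to a point where the two components touch.

There are two difficulties. The links $h_t$ may be wild at all times, and they are unconstrained near the double point. Melikhov [Me3] showed that finite type invariants of PL isotopy extend to isotopy invariants of wild links, and suggested attacking the problem through the Kirk–Livingston conjecture on such invariants. Our argument does not need that conjecture.

**1.2. Statement of results; plan of the proof.** We answer the problem in the negative.

Section 2 constructs the invariant. Its coefficient ring, studied in section 2.1, is the *uncompleted* tensor product of two fields of Laurent series, one for each component. In section 2.2 we define a cohomology module over this ring and establish a finiteness property (proposition 2.6). In section 2.3 we prove invariance under isotopy (theorem 1). As a by-product, Rolfsen's localized Alexander module, known to be invariant under PL isotopy, is invariant under topological isotopy for two-component links of linking number zero (corollary 2.7).

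Section 3 contains the application. In section 3.1 we recall the Gassner invariant $\gamma(S)$ of a string link $S$ of two strands, and in section 3.2 we define the infinite product $S^\infty$. In section 3.3 we show that an isotopy converging to $S^\infty$ would make a fixed nonzero element of the coefficient ring divisible by arbitrarily high powers of a prime, which is impossible (theorem 2). Section 3.4 passes from links to knots. The final result (theorem 3 and corollary 3.5) is that *for every nonempty closed 1-manifold $\Theta$, the non-realizable maps $\Theta\to S^3$ are dense among all maps.* Section 4 explains the choice of coefficients.

**1.3. Acknowledgment.** Part of our argument resembles the treatment of string links by Garoufalidis and Levine [GL, §2.2]. The exterior of a string link has the homology of a product. By Stallings' theorem [St] it therefore looks like a product in every nilpotent quotient, and comparing its two ends gives a multiplicative invariant. We use Stallings' argument twice: for string links, and for the track of one component of an isotopy. The use of nilpotent quotients for isotopies of wild links goes back to Milnor [Mi].

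The Gassner invariant of string links is due to Le Dimet [LD] and Kirk, Livingston and Wang [KLW]; section 3.1 only reproves what we need. The ring $\Lambda$ below is Rolfsen's [Ro]. The closest precedent for our obstruction is Melikhov's use of the rationality of power series to distinguish wild links from PL links [Me2], [Me3]. What is new here is the separate completion at each component, and the finiteness that it preserves for wild links.

# 2. An invariant of topological isotopy

In this section we define the invariant and prove its two basic properties. Homology and cohomology are singular unless stated otherwise.

**2.1. Preliminaries on coefficients.** Let $s_1,s_2$ be variables, and put
$$z_i=s_i-1,\qquad O_i=\mathbb Q[[z_i]],\qquad F_i=\mathbb Q((z_i)).$$
We use the rings
$$\Lambda=\mathbb Q(s_1)\otimes_{\mathbb Q}\mathbb Q(s_2)\ \subset\ A=F_1\otimes_{\mathbb Q}F_2 .$$
The ring $\Lambda$ is obtained from $\mathbb Q[s_1,s_2]$ by inverting all nonzero polynomials in a single variable. It is a localization of $\mathbb Q(s_1)[s_2]$, hence a principal ideal domain. Its units are the products $p(s_1)q(s_2)$ of nonzero rational functions. A prime $\mathfrak p$ of $\Lambda$ defines a valuation $v_{\mathfrak p}$ on $\mathbb Q(s_1,s_2)$.

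**Lemma 2.1.** (a) *$A$ is a domain and a free $\Lambda$-module.*

(b) *For each prime $\mathfrak p$ of $\Lambda$ there is a function $v_{\mathfrak p}:A\setminus\{0\}\to\mathbb Z_{\ge0}$ such that $v_{\mathfrak p}(bx)=v_{\mathfrak p}(b)+v_{\mathfrak p}(x)$ for all nonzero $b\in\Lambda$ and $x\in A$.*

*Proof.* Multiplication maps $A$ to the field $F_1((z_2))$. Suppose that $\sum f_k(z_1)g_k(z_2)=0$ there, with the $f_k$ linearly independent over $\mathbb Q$. Comparing coefficients of powers of $z_2$ shows that every $g_k$ is zero. So the map is injective and $A$ is a domain.

The tensor product of bases of the $F_i$ over the $\mathbb Q(s_i)$ is a basis of $A$ over $\Lambda$. Define $v_{\mathfrak p}(x)$ to be the least valuation of a nonzero coordinate of $x$ in this basis. □

Let $X$ be a space with a homomorphism $\varphi$ from $H_1(X)$ to the free abelian group $\langle s_1,s_2\rangle$. For a module $R$ over this group, $C^*(X;R)$ denotes the equivariant $R$-valued cochains on the associated cover. Two facts will be used repeatedly.

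- For a finite complex, $H^*(X;A)=H^*(X;\Lambda)\otimes_\Lambda A$, and this module is finitely generated. The same holds for finite pairs.
- A circle, annulus or torus is acyclic over $R$ if it contains a loop $g$ for which $\varphi(g)-1$ is invertible on $R$. Over $\Lambda$ and $A$ this applies when $\varphi(g)=s_i$.

The next lemma is the form of Stallings' argument that we need. It has no finiteness hypothesis.

**Lemma 2.2.** *Let $(V,U)$ be a pair with $H_*(V,U;\mathbb Q)=0$, and let $\varphi:H_1(V)\to\langle s_i\rangle$ be any homomorphism. Then $H^*(V,U;O_i)=0$.*

*Proof.* Each cochain group is a product of copies of $O_i$, and the reduction of the complex modulo $z_i$ is the acyclic complex $C^*(V,U;\mathbb Q)$. So a cocycle can be written as $c=\delta b_0+z_ic_1$. Since multiplication by $z_i$ is injective, $c_1$ is again a cocycle. Repeating the step gives $c=\delta\left(\sum_k z_i^kb_k\right)$. □

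**Lemma 2.3.** *Let $K_t$, $t\in J=[t_0,t_1]$, be an isotopy of a circle in the interior of a compact orientable 3-manifold $N$. Let $V$ be the complement of its track in $N\times J$. Then the inclusions of $(N\setminus K_{t_0})\times t_0$ and $(N\setminus K_{t_1})\times t_1$ in $V$ induce isomorphisms on integral homology.*

*Proof.* Extend the isotopy to all real $t$, making it constant outside $J$. Its track $T\cong S^1\times\mathbb R$ is closed in $W=N\times\mathbb R$ and misses $\partial W$. Put $W^-=N\times(-\infty,t_0)$.

Alexander duality gives $H_q(W,W\setminus T)\cong \check H_c^{4-q}(T)$, naturally with respect to open subsets of $W$ [Do, VIII.7]. The inclusion $S^1\times(-\infty,t_0)\subset S^1\times\mathbb R$ induces an isomorphism on compactly supported cohomology. Hence
$$H_*(W^-,W^-\setminus T)\longrightarrow H_*(W,W\setminus T)$$
is an isomorphism. By the five lemma, so is $H_*(W^-\setminus T)\to H_*(W\setminus T)$. Up to homotopy equivalence, this is the map induced by the first inclusion. The second inclusion is treated in the same way. □

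**2.2. The study of moderate cochains.** Fix the following data:

- a compact connected smooth 3-manifold $M\subset S^3$;
- a compact connected surface $P\subset\partial M$, possibly empty;
- classes $\beta_1,\beta_2\in H^1(M;\mathbb Z)$.

For an oriented link $K=K_1\cup K_2$ in the interior of $M$, put
$$\varphi_i=\operatorname{lk}(\,\cdot\,,K_i)-\beta_i\in H^1(M\setminus K_i;\mathbb Z).$$
On $X=M\setminus K$ we use the homomorphism $\varphi=s_1^{\varphi_1}s_2^{\varphi_2}$. Call $K$ *balanced* if $\varphi_1(K_2)=\varphi_2(K_1)=0$. Isotopy in $M$ preserves this property.

Let $K$ be balanced. A *neighborhood system* $N=(N_1,N_2)$ consists of disjoint compact connected smooth 3-manifolds in $\operatorname{int}M$ such that $K_i\subset\operatorname{int}N_i$ and $\varphi_j|_{N_i}=0$ for $j\ne i$. Since $\varphi_j$ vanishes on $K_i$, it vanishes near $K_i$ by the continuity of Čech cohomology. So there are arbitrarily small neighborhood systems.

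The space $U_i=N_i\setminus K_i$ is connected, by Alexander duality, and $\varphi$ maps its first homology into $\langle s_i\rangle$. Its preimage in the cover of $X$ is therefore the disjoint union of the translates $s_j^k\widetilde U_i$, $k\in\mathbb Z$, of an infinite cyclic cover $\widetilde U_i$, where $j\neq i$.

**Definition 2.4.** A cochain in $C^*(X;A)$ is *moderate* if, for $i=1,2$, its values on the simplices of $\widetilde U_i$ lie in a finitely generated $O_i$-submodule of $A$. Let $\mathcal C^*(K,N)$ be the complex of moderate cochains that vanish on $P$.

The condition does not depend on the choice of $\widetilde U_i$. It is preserved by coboundary and by multiplication by elements of $A$.

As an $O_i$-module, $A$ is the directed union of finitely generated free submodules. In particular it is flat, and the cochains on $U_i$ satisfying the condition form exactly the subcomplex $C^*(U_i;O_i)\otimes_{O_i}A$ of $C^*(U_i;A)$. We obtain an exact sequence
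$$0\to C^*(X,P\cup U_1\cup U_2;A)\to\mathcal C^*(K,N)\to\bigoplus_i C^*(U_i;O_i)\otimes_{O_i}A\to0. \tag{1}$$
Put $M_0=M\setminus\operatorname{int}(N_1\cup N_2)$. By excision, the first term has the cohomology of the *finite* pair $(M_0,P\cup\partial N_1\cup\partial N_2)$.

**Lemma 2.5.** *If $N$ and $N'$ are neighborhood systems with $N_i'\subset\operatorname{int}N_i$, then the inclusion $\mathcal C^*(K,N)\subset\mathcal C^*(K,N')$ induces an isomorphism on cohomology.*

*Proof.* Restriction to the $U_i$ identifies the quotient complex with the direct sum of the cokernels of the injections
$$C^*(U_i,U_i';O_i)\otimes_{O_i}A\longrightarrow C^*(U_i,U_i';A).$$
By excision, the equivariant chain complex of $(U_i,U_i')$ is chain homotopy equivalent to the finite free complex of the pair $(N_i\setminus\operatorname{int}N_i',\partial N_i')$. For a finite free complex the displayed map is an isomorphism. So the cokernels are acyclic. □

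Any two neighborhood systems contain a common smaller one. We may therefore write
$$\mathcal H(K)=H^2(\mathcal C^*(K,N)).$$
Extending a cocycle on $P$ by zero and taking its coboundary defines the connecting homomorphism
$$\partial:H^1(P;A)\longrightarrow\mathcal H(K).$$
A class in the kernel of $\partial$ is the restriction of a moderate cocycle on $X$. In particular, it extends to a class in $H^1(X;A)$.

**Proposition 2.6.** *There is a finitely generated $A$-submodule $\mathcal H_0\subset\mathcal H(K)$ which contains the image of $\partial$ and for which $\mathcal H(K)/\mathcal H_0$ is torsion-free.*

*Proof.* Let $\mathcal H_0$ be the image of $H^2(X,P\cup U_1\cup U_2;A)$. It is finitely generated, and it contains the image of $\partial$ by the definition of $\partial$. By (1) and flatness, $\mathcal H(K)/\mathcal H_0$ embeds in
$$\bigoplus_i\bigl(H^2(U_i;O_i)\otimes_{O_i}F_i\bigr)\otimes_{F_i}A .$$
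This is a free $A$-module, because each $F_i$ is a field. □

**2.3. Invariance under isotopy.** The restriction of $\varphi$ to $P$ does not change during an isotopy of $K$ in $\operatorname{int}M$. Thus an isotopy identifies the modules $H^1(P;A)$ at its two ends.

**Theorem 1.** *An isotopy in $\operatorname{int}M$ between balanced links $K$ and $K'$ induces an isomorphism of $A$-modules $\mathcal H(K)\cong\mathcal H(K')$ which commutes with $\partial$.*

*Proof.* A neighborhood system for $K_t$ remains one at nearby times. Likewise, a loop that links the component $K_{t,i}$ once continues to do so at nearby times. By compactness and lemma 2.5, it suffices to treat an interval $J$ on which one system $N$, and one such loop for each component, serve throughout.

Let $Y$ be the complement of the track in $M\times J$, and put $V_i=Y\cap(N_i\times J)$. Apply lemma 2.3 to each component in $S^3$. It shows that the linking class at the initial time extends over the complement of the track of that component. The chosen loop shows that the extension restricts to the linking class at the final time as well. Hence $\varphi$ extends over $Y$. Moreover $\varphi_j$ vanishes on $V_i$ for $j\ne i$, since it vanishes on $N_i\times J$.

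Define moderate cochains on $Y$ using the $V_i$, and take those that vanish on $P\times J$. This complex lies in an exact sequence like (1). Restriction to either end of $J$ maps that sequence to the sequence (1) for the link at that end.

On the left-hand terms, restriction induces an isomorphism on cohomology. Indeed, by excision it is the restriction from $(M_0,P\cup\partial N_1\cup\partial N_2)\times J$ to one end.

On the right-hand terms, lemma 2.3 gives $H_*(V_i,U_i;\mathbb Q)=0$. By lemma 2.2, the map $H^*(V_i;O_i)\to H^*(U_i;O_i)$ is an isomorphism, and it remains one after tensoring with $A$.

By the five lemma, both restrictions induce isomorphisms on the cohomology of the middle terms. They commute with the connecting homomorphisms. □

**Corollary 2.7.** *Let $L$ and $L'$ be smooth two-component links in $S^3$ with linking number zero. If they are topologically isotopic, then $H_1(S^3\setminus L;\Lambda)\cong H_1(S^3\setminus L';\Lambda)$.*

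*Proof.* Take $M=S^3$, $P=\emptyset$, $\beta_i=0$, and tubular neighborhoods $N_i$. Each $U_i$ is homotopy equivalent to a finite complex, so (1) gives
$$\mathcal H(L)=H^2(S^3\setminus L;\Lambda)\otimes_\Lambda A.$$
Fitting ideals commute with extension of scalars. Since $A$ is free over $\Lambda$, we have $IA\cap\Lambda=I$ for every ideal $I$. So theorem 1 shows that the modules $H^2(\,\cdot\,;\Lambda)$ for $L$ and $L'$ have the same Fitting ideals. As $\Lambda$ is a principal ideal domain, they are isomorphic.

The boundary tori are acyclic, so Poincaré duality identifies $H^2$ with $H_1$, up to the involution $s_i\mapsto s_i^{-1}$. □

# 3. Relations with the realization problem

**3.1. Preliminaries on string links.** A *string link* $S$ will mean two disjoint smooth arcs in $D^2\times[0,1]$. The $i$-th arc runs from $(p_i,0)$ to $(p_i,1)$ and is vertical near its ends, where $p_1,p_2$ are fixed interior points of $D^2$. String links are multiplied by stacking.

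The boundary of the exterior $E(S)$ consists of two pairs of pants, $P_0$ at the bottom and $P_1$ at the top, and three annuli. Let $\varphi$ send the meridian of the $i$-th strand to $s_i$. We choose a base point on $\partial D^2\times0$ and carry it to the top along a vertical segment. Then $\pi_1(P_0)$ and $\pi_1(P_1)$ are identified with the same free group on meridians $\mu_1,\mu_2$.

Suppose that $z_1$ or $z_2$ is invertible in the coefficient ring $R$. Then the formula
$$x(c)=z_1c(\mu_2)-z_2c(\mu_1)$$
on crossed homomorphisms gives an isomorphism $H^1(P_j;R)\cong R$. For $\xi\in H^1(E(S);R)$, write $x_0(\xi)$ and $x_1(\xi)$ for the coordinates of its restrictions to $P_0$ and $P_1$.

Let $\Lambda_0$ be the local ring of $\mathbb Q[s_1,s_2]$ at $(1,1)$. We have $H_*(E(S),P_j;\mathbb Q)=0$, so the finite free complex of this pair over $\Lambda_0$ is contractible, by Nakayama's lemma. Consequently $H^1(E(S);R)\to H^1(P_j;R)$ is an isomorphism for every $\Lambda_0$-algebra $R$.

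Taking $R=\mathbb Q(s_1,s_2)$, we obtain a nonzero rational function $\gamma(S)$ such that
$$x_0(\xi)=\gamma(S)\,x_1(\xi)\qquad\text{for all }\xi. \tag{2}$$
This is the reduced Gassner invariant. Write $\gamma(S)=a/b$ with $a,b\in\Lambda$. Then $b\,x_0=a\,x_1$ on $H^1(E(S);\Lambda)$, and hence also on $H^1(E(S);A)$.

**Lemma 3.1.** (a) $\gamma(SS')=\gamma(S)\gamma(S')$.

(b) *If $\gamma(S)$ is not a unit of $\Lambda$, there are primes $\mathfrak p,\mathfrak q$ of $\Lambda$ with $v_{\mathfrak p}(\gamma(S))>0>v_{\mathfrak q}(\gamma(S))$.*

(c) *If the closure of $S$ has linking number zero and nonzero Alexander polynomial, then $\gamma(S)$ is not a unit of $\Lambda$.*

*Proof.* Part (a) follows by restricting a class to the two factors. For the rest, write $\gamma=\gamma(S)$, and let a bar denote the involution $s_i\mapsto s_i^{-1}$.

For (b), work over $\mathbb Q(s_1,s_2)$, where the three annuli are acyclic. Then $H^1(\partial E(S))$ is the orthogonal sum of $H^1(P_0)$ and $H^1(P_1)$ for the nonsingular sesquilinear cup product form. The forms on these two lines are negatives of each other. Classes that extend over $E(S)$ are isotropic, so $\gamma\bar\gamma=1$.

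Since $\gamma$ is not a unit, it has nonzero valuation at some prime. At the conjugate prime it has the opposite valuation.

For (c), observe that $\gamma$ is a unit of $\Lambda_0[z_1^{-1}]$. We may therefore compute $\gamma(s_1,1)$ using the coefficients $\mathbb Q(s_1)$ with $s_2=1$. In that case $x(c)=z_1c(\mu_2)$. The top meridian of the second strand is $\lambda\mu_2\lambda^{-1}$ for a longitude $\lambda$, and
$$c(\lambda\mu_2\lambda^{-1})=\varphi(\lambda)c(\mu_2)=c(\mu_2),$$
because the linking number is zero. So $\gamma(s_1,1)=1$, and similarly $\gamma(1,s_2)=1$. If $\gamma$ were a unit $p(s_1)q(s_2)$ of $\Lambda$, it would follow that $\gamma=1$.

Suppose then that $\gamma=1$, and work over $\mathbb Q(s_1,s_2)$. By Mayer–Vietoris, a nonzero class on $E(S)$ descends to the space obtained by gluing $P_0$ to $P_1$. That space is the exterior of the closure of $S$ together with its axis. The class extends over the solid torus around the axis, since both this solid torus and its boundary are acyclic. Thus the exterior of the closure has nonzero first cohomology over $\mathbb Q(s_1,s_2)$. This means that its Alexander polynomial is zero, contrary to hypothesis. □

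*Remark* 3.2. The Whitehead link has linking number zero and Alexander polynomial $z_1z_2$. So part (c) applies to any string link whose closure is the Whitehead link. We call these *Whitehead string links*.

**3.2. Infinite products of string links.** Let $B=D^2\times[-1,1]$.

**Definition 3.3.** For each $j\ge1$, place a copy of $S$ in $D^2\times[-\frac1j,-\frac1{j+1}]$. Apply the map $(w,y)\mapsto(|y|w,y)$ to the union of these copies. Then add the straight segments from the origin to $(p_1,1)$ and $(p_2,1)$. The result is a pair of arcs in $B$ which meet only at the origin. We denote it by $S^\infty$.

The part of $S^\infty$ between the heights $-1$ and $-\frac1{n+1}$ is a copy of the product $S^n$. When $S$ is a Whitehead string link, closing up the two arcs gives the infinite connected sum mentioned in section 1.1.

*Remark* 3.4. If the strands of $S$ are unknotted, as they are for a Whitehead string link, then each arc of $S^\infty$ is tame. To see this, straighten the chosen strand in each copy of $S$ by a homeomorphism fixed on the boundary of its cylinder. After rescaling, these homeomorphisms have supports shrinking to the origin. So they combine to give a homeomorphism of $B$ which takes the arc to a union of two segments.

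**3.3. A non-realization theorem.** The following statement allows the map to be arbitrary outside $B$. We will need this freedom in section 3.4.

**Theorem 2.** *Let $S$ be a string link such that $\gamma(S)$ is not a unit of $\Lambda$. Let $M\subset S^3$ be a compact connected 3-manifold containing $B$, and let $f:S^1\sqcup S^1\to\operatorname{int}M$ be a map. Assume that:*

(a) *the closure of $M\setminus B$ meets $B$ in four small disks around the endpoints of $S^\infty$;*

(b) *$f^{-1}(B)$ consists of two arcs, one in each circle, which are mapped homeomorphically onto the two arcs of $S^\infty$;*

(c) *for each circle, some class in $H^1(M;\mathbb Z)$ takes the value $1$ on its image.*

*Then $f$ is not realizable.*

*Proof.* Suppose that $h_t$ realizes $f$. Choose $t_0<1$ such that $h_t$ lies in $\operatorname{int}M$ for all $t\ge t_0$, and write $K_t$ for the link $h_t$ when $t_0\le t<1$. Orient the circles so that both arcs of $S^\infty$ run upward.

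The linking number of $K_t$ is independent of $t$, and so are the homology classes of its components in $M$. By (c), we can choose $\beta_1,\beta_2$ so that all the links $K_t$ are balanced.

Let $P$ be the bottom disk of $B$ with the interiors of its two small disks removed. By (a), $P\subset\partial M$. Extend the two small disks to disjoint tubes around the strands of $S^\infty$ below height $0$. Let $E_n$ be the part of $B$ between the heights $-1$ and $-\frac1{n+1}$, with the open tubes removed. Then $E_n$ is a copy of $E(S^n)$ with bottom $P$. Its frontier $\Sigma_n$ in $M$ consists of the top pair of pants and the two annuli on the tubes.

The compact set $E_n$ misses the image of $f$. Hence there is $t_n\in[t_0,1)$ such that $E_n$ misses $h_t$ for all $t\ge t_n$. Loops in $E_n$ then have the same linking numbers with the components of $K_{t_n}$ as with those of $f$. Also, the $\beta_i$ vanish on the ball $B$. So the homomorphism $\varphi$ of $K_{t_n}$ restricts on $E_n$ to the one used in section 3.1.

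Identify $H^1(P;A)$ with $A$, and put
$$\mathcal H=\mathcal H(K_{t_0}),\qquad e=\partial(1)\in\mathcal H .$$
By theorem 1, we may identify every pair $(\mathcal H(K_{t_n}),\partial(1))$ with $(\mathcal H,e)$. Write $\gamma=\gamma(S)=a/b$ with $a,b\in\Lambda$, and let $\mathfrak p,\mathfrak q$ be as in lemma 3.1(b).

*Step 1. The annihilator of $e$ is zero.*

Suppose that $xe=0$ with $0\ne x\in A$, and fix $n$. Then $x$ lies in the kernel of $\partial$, so it extends to a class in $H^1(M\setminus K_{t_n};A)$. Restrict this class to $E_n$. By (2) and lemma 3.1(a),
$$b^nx=a^ny$$
for some $y\in A$, which is necessarily nonzero. Lemma 2.1 gives $v_{\mathfrak p}(x)\ge n\,v_{\mathfrak p}(\gamma)$. Since $x$ is fixed and $n$ is arbitrary, this is impossible.

*Step 2. For each $n$ there are $e_n\in\mathcal H$ and nonzero $a_n,b_n\in\Lambda$ such that*
$$a_n/b_n=\gamma^n,\qquad a_ne=b_ne_n. \tag{3}$$

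Put $X=M\setminus K_{t_n}$, and let $Z$ be the closure of $X\setminus E_n$ in $X$. Then $E_n\cap Z=\Sigma_n$. Choose a neighborhood system disjoint from $E_n$, so that every cochain vanishing on $Z$ is moderate.

The two annuli in $\Sigma_n$ and their boundary circles are acyclic over $A$. So restriction to the bottom and top pairs of pants gives $H^1(P\cup\Sigma_n;A)=A\oplus A$. Consider the composite
$$\Xi:\ A\oplus A\longrightarrow H^2(E_n,P\cup\Sigma_n;A)\cong H^2(X,P\cup Z;A)\longrightarrow\mathcal H .$$
Here the first map is the connecting homomorphism, and the isomorphism is excision. By exactness, $\Xi$ vanishes on the restriction of any class in $H^1(E_n;A)$.

We check that $\Xi(1,0)=e$. The intersection $P\cap Z$ consists of two acyclic circles, so
$$H^1(P\cup Z,Z;A)\cong H^1(P,P\cap Z;A)\cong H^1(P;A).$$
Thus there is a cocycle on $P\cup Z$ which vanishes on $Z$ and represents $1$ on $P$. Extend it by zero to a cochain on $X$. This cochain is moderate, and its coboundary represents both $\Xi(1,0)$ and $\partial(1)$.

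Now take a nonzero class in $H^1(E_n;\mathbb Q(s_1,s_2))$. After multiplication by a nonzero scalar, it comes from a class $\xi\in H^1(E_n;\Lambda)$. Put $a_n=x_0(\xi)$ and $b_n=x_1(\xi)$. These are nonzero, their ratio is $\gamma^n$, and $\Xi(a_n,b_n)=0$. So (3) holds with $e_n=-\Xi(0,1)$.

*Step 3. The contradiction.*

Let $\mathcal H_0\subset\mathcal H$ be the submodule given by proposition 2.6 for the single link $K_{t_0}$. It contains $e$. Since $\mathcal H/\mathcal H_0$ is torsion-free, (3) shows that it contains every $e_n$.

By step 1, $e$ remains nonzero after tensoring $\mathcal H_0$ with the fraction field of $A$. Choose a linear functional over that field which is nonzero on $e$. As $\mathcal H_0$ is finitely generated, we can clear denominators and obtain an $A$-linear map $\ell:\mathcal H_0\to A$ with $\ell(e)\neq0$.

Applying $\ell$ to (3) gives $a_n\ell(e)=b_n\ell(e_n)$. By lemma 2.1,
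$$v_{\mathfrak q}(\ell(e))=v_{\mathfrak q}(\ell(e_n))-n\,v_{\mathfrak q}(\gamma)\ \ge\ n$$
for every $n$. This is impossible. □

**3.4. From links to knots.** Let $\Theta$ be a closed 1-manifold, and let $Q$ be an orientable 3-manifold without boundary. We say that a map $f:\Theta\to Q$ is *of type $S^\infty$* if there is a copy of $B$ in $Q$ with the following properties:

- $f^{-1}(B)$ consists of two arcs, mapped homeomorphically onto the arcs of $S^\infty$;
- away from the two preimages of the origin, $f$ is a smooth embedding transverse to $\partial B$.

The two arcs may belong to the same circle.

**Theorem 3.** *If $\gamma(S)$ is not a unit of $\Lambda$, then no map of type $S^\infty$ is realizable.*

*Proof.* The restriction of a realizable map is realizable, so we may discard the circles that miss $B$. What remains of the image outside $B$ consists of two arcs. Let $M$ be the union of $B$ and thin 1-handles around these arcs. A realization of $f$ would lie in $\operatorname{int}M$ for $t$ close to $1$. Since $M$ is an orientable handlebody, we may embed it in $S^3$.

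If two circles remain, each runs once over one of the handles. So theorem 2 applies.

Suppose that one circle remains. Let $M'\to M$ be the double cover defined by counting passages through the two 1-handles modulo $2$. It is an orientable handlebody, built from two copies of $B$ and four 1-handles, and we embed it in $S^3$.

The circle makes two passages through the handles, so its induced double cover consists of two circles. We obtain a map $f':S^1\sqcup S^1\to\operatorname{int}M'$. Each of these circles changes sheets between its two visits to $B$. It therefore meets each copy of $B$ in exactly one arc, and it runs once over two of the four handles. Thus $f'$ satisfies the hypotheses of theorem 2, for either copy of $B$.

By homotopy lifting, a realization of $f$ in $M$ would lift to a realization of $f'$ in $M'$. This contradicts theorem 2. □

**Corollary 3.5.** *The Isotopic Realization Problem in $S^3$ has a negative answer. More precisely, let $\Theta$ be a nonempty closed 1-manifold. Every map $\Theta\to S^3$ is a uniform limit of non-realizable maps, each of which is a locally flat topological immersion with exactly one double point.*

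*Proof.* Approximate the given map by a smooth embedding, and choose a small ball that meets it in one arc. Inside this ball, replace the arc by one that passes twice through a copy of $B$ along $S^\infty$, where $S$ is a Whitehead string link. The new map is not realizable, by remark 3.2 and theorem 3. It is a locally flat immersion by remark 3.4. □

*Remark* 3.6. These maps are also examples of the kind requested in [Me1, Question I]. They are locally flat immersions which can be approximated by embeddings, but which cannot be reached from an embedding by a pseudo-isotopy.

*Remark* 3.7. The proof uses closed components in an essential way. We do not know whether every map of an arc into $S^3$ is realizable.

# 4. A philosophical comment

The usual way to apply Stallings' theorem to a link is to complete in all meridians at once. This leads to the ring $\mathbb Q[[z_1,z_2]]$. In that ring the Gassner invariant of every string link is a unit, so divisibility cannot measure how many copies of it have accumulated.

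The uncompleted ring $\Lambda$ does measure this. However, lemma 2.2 is not available over $\Lambda$, and it is that lemma which controls a wild isotopy.

The ring $A$ lies between the two, and it reflects the fact that the components of a link are disjoint compact sets. Near $K_1$ only power series in $z_1$ are needed, and near $K_2$ only power series in $z_2$. The two regions communicate through a finite complex. As a result only finite sums $\sum_k f_k(z_1)g_k(z_2)$ occur, however wild the components may be. Such a sum, if nonzero, is divisible only finitely often by a prime involving both variables. An isotopy preserves this finite amount, while an approach to $S^\infty$ would require it to be unbounded.
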